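\documentclass[11pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{mainhypothesis}[theorem]{Main hypothesis}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Singular value gaps and Oseledets splittings\\ without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study products of arbitrary bounded operators on a Banach space. We prove
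that an exponential gap in their singular values comes from an equivariant
splitting, even when there are infinitely many singular values on both sides
of the gap. For a two-sided sequence of operators this removes the finite
index from the criteria of Bochi--Gourmelon, Blumenthal--Morris and
Quas--Thieullen--Zarrabi. The angle between the fast and slow spaces is
bounded below independently of their dimensions and of the Banach space, and
the bound is explicit for exponential dichotomies. For an ergodic cocycle we
obtain a multiplicative ergodic theorem with no compactness or trace
assumption. For invertible operators on a Hilbert space, it says that the set
of accumulation points of the finite-time singular exponents is non-random,
and that its complement is exactly the set of rates at which there is an
Oseledets splitting. Among the consequences is a formula of Gelfand--Yamamoto
type for the moduli of the whole spectrum of any invertible operator on a
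Hilbert space.
\end{abstract}

\section{Introduction}

Consider bounded operators $A_k$, $k\in\Z$, on a non-zero real or complex
Banach space $X$, and their products
\[
A(k,n):=A_{k+n-1}\cdots A_k,\qquad A(k,0):=\Id .
\]
By an \emph{equivariant splitting} we mean a family of decompositions
$X=E_k\oplus F_k$ into closed subspaces, possibly zero, such that
\begin{itemize}
\item $A_k$ maps the \emph{fast space} $E_k$ bijectively onto $E_{k+1}$,
\item $A_k$ maps the \emph{slow space} $F_k$ into $F_{k+1}$.
\end{itemize}
We write $\Pi_k$ for the projector onto $E_k$ with kernel $F_k$. The minimal
gap between the two spaces is $\gamma(E_k,F_k)=\|\Pi_k\|^{-1}$. We would like
to recognize such a splitting, and to bound $\|\Pi_k\|$, from the singular
values of the finite products. This is well understood when $\dim E_k$ is
finite. Our aim is to do it with no condition on the dimensions.

When $X$ is a Hilbert space, the singular values of an operator $T$ are the
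points of the spectrum of $|T|:=(T^*T)^{1/2}$. They leave a large gap around
$t>0$ when the number
\[
\theta(T,t):=\max\{\min(s/t,\,t/s):s\in\spec|T|\}
\]
is small. In a Banach space we use instead the \emph{gap function}
\begin{equation}\label{eq:g}
g(k,n,t):=\sup_{x\neq0}\ \inf_{u\in X}\
\frac{\|u\|+t^{-1}\|A(k,n)(x-A_{k-1}u)\|}
{\max\big(\|x\|,\ t^{-1}\|A(k,n+1)x\|\big)} .
\end{equation}
It compares the $K$- and $J$-functionals of interpolation theory \cite{BL}.
Its meaning is given by the following facts, proved in appendix \ref{app}.
\begin{itemize}
\item For invertible operators on a Hilbert space, $g(k,n,t)$ equals
$\theta(A(k,n),t)$ up to a factor depending only on $\|A_{k-1}^{\pm1}\|$ and
$\|A_{k+n}^{\pm1}\|$.
\item In any Banach space, $g(k,n,t)$ is small if $X=A_{k-1}U+V$, where
$A(k-1,n+2)$ expands every vector of $U$ by much more than $t$ and $A(k,n)$
expands every vector of $V$ by much less than $t$. No bound on the angle is
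needed.
\item In particular $g(k,n,t)$ is small if
$\sigma_{d+1}(A(k,n))\ll t\ll\sigma_d(A(k-1,n+2))$ for some finite $d$, where
$\sigma_d$ is the $d$-th singular value.
\end{itemize}
The two extra factors $A_{k-1}$ and $A_{k+n}$ in \eqref{eq:g} matter only for
non-invertible operators. They cannot be left out: if each $A_k$ is twice the
unilateral shift, then $|A(k,n)|=2^n\Id$, yet there is no exponential
dichotomy. The idea of comparing products of neighbouring lengths is due to
Blumenthal and Morris \cite{BM}.

As a gap can no longer be labelled by an index, we label it by its position.

\begin{mainhypothesis}\label{hyp}
We are given constants $D\geq1$, $0<\tau\leq\mu$, and positive numbers
$t(k,n)$, called a \emph{threshold}, such that for all $k\in\Z$ and $n\geq0$,
\begin{itemize}
\item[(B)] $\|A_k\|\leq e^\mu$,
\item[(T)] $t(k,0)=1$, and the ratios $t(k,n+1)/t(k,n)$ and
$t(k-1,n+1)/t(k,n)$ lie in $[e^{-\mu},e^\mu]$,
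\item[(SG)] $g(k,n,t(k,n))\leq De^{-n\tau}$ \quad (the \emph{singular gap}
property).
\end{itemize}
\end{mainhypothesis}

Our first result concerns this uniform situation.

\begin{theorem}\label{thm:unif}
Let $X$ be a Banach space and assume {\rm(B)} and {\rm(T)}.
\begin{enumerate}
\item Property {\rm(SG)} holds for some $D$ if and only if there are an
equivariant splitting and a constant $C$ such that, for all $k\in\Z$ and
$n\geq0$,
\begin{equation}\label{eq:dom}
\begin{gathered}
\|\Pi_k\|\leq C,\qquad \|A(k,n)|F_k\|\leq C\,t(k,n)\,e^{-n\tau},\\
\|(A(k,n)|E_k)^{-1}\|\leq C\,t(k,n)^{-1}e^{-n\tau}.
\end{gathered}
\end{equation}
The constant $C$ can be chosen to depend only on $D,\tau,\mu$.
\item If {\rm(SG)} holds with $t\equiv1$, put
\[
\Theta:=\frac{32De^{3\mu}}{(1-e^{-\tau})^2},\qquad
M:=2e^\mu\,\Theta^{\mu/\tau}.
\]
Then $\gamma(E_k,F_k)\geq1/(3M^2)$, and \eqref{eq:dom} holds with
$C=\Theta M^3$.
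\item If $X$ is a Hilbert space and the $A_k$ have uniformly bounded inverses,
then {\rm(SG)} holds for some $D$ if and only if, for some $D'$ and all $k,n$,
\[
\spec|A(k,n)|\ \cap\
\big(D'\,t(k,n)e^{-n\tau},\ t(k,n)e^{n\tau}/D'\big)=\emptyset .
\]
\end{enumerate}
\end{theorem}

Our second result needs no uniformity. Let $\varphi$ be an invertible ergodic
measure-preserving map of a complete probability space $(\Omega,\mathbb P)$.
Let $X$ be separable, and let $A(\omega)$ be bounded operators on $X$ which are
strongly measurable in $\omega$, with $\log^+\|A\|$ integrable. We write
$A(\omega,n)$ and $g(\omega,n,t)$ for the objects attached at $k=0$ to the
sequence $A_k=A(\varphi^k\omega)$.

\begin{definition}
A number $\lambda\in\R$ is a \emph{gap} if
\[
\limsup_{n\to\infty}\frac1n\log g(\omega,n,e^{n\lambda})<0
\quad\text{for almost every }\omega .
\]
The \emph{Lyapunov spectrum} $\Sigma\subset\R$ is the complement of the set of
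gaps.

An \emph{Oseledets splitting at $\lambda$} is a splitting
$X=E(\omega)\oplus F(\omega)$, equivariant along almost every orbit, with a
strongly measurable projector $\Pi(\omega)$, such that for all $n\geq0$,
\begin{equation}\label{eq:ose}
\|A(\omega,n)|F(\omega)\|\leq C(\omega)e^{n(\lambda-\tau)},\qquad
\|A(\omega,-n)\Pi(\omega)\|\leq C(\omega)e^{-n(\lambda+\tau)}.
\end{equation}
Here $A(\omega,-n):E(\omega)\to E(\varphi^{-n}\omega)$ is the inverse of the
cocycle, $\tau>0$, and $C\geq1$ is measurable and \emph{tempered}:
$\log C(\varphi^k\omega)=o(|k|)$ almost surely.
\end{definition}

\begin{theorem}\label{thm:erg}
In this setting the following holds.
\begin{enumerate}
\item There is an Oseledets splitting at $\lambda$ if and only if
$\lambda\notin\Sigma$. It is unique up to a null set; we denote it by
$E^\lambda\oplus F^\lambda$.
\item $\Sigma$ is closed and bounded above. If $\alpha<\beta$ are gaps, then
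\[
X=E^\beta\oplus(E^\alpha\cap F^\beta)\oplus F^\alpha ,
\]
and the middle space is non-zero exactly when $\Sigma$ meets $(\alpha,\beta)$.
For almost every $\omega$ and all $x\in X$, each real number between the lower
and upper limits of $\frac1n\log\|A(\omega,n)x\|$ belongs to $\Sigma$. If
$\Sigma$ has empty interior, every vector therefore has a Lyapunov exponent in
$[-\infty,+\infty)$.
\item If $X$ is a Hilbert space, $A(\omega)$ is invertible and
$\log^+\|A^{-1}\|$ is integrable, then for almost every $\omega$,
\[
\Sigma=\bigcap_{N\geq1}\overline{\bigcup_{n\geq N}
\tfrac1n\log\spec|A(\omega,n)|}.
\]
\end{enumerate}
\end{theorem}

We give three applications, in each of which both spaces may have infinite
dimension.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item For every bounded invertible operator $T$ on a complex Hilbert space,
\[
\{|z|:z\in\spec T\}=\bigcap_{N\geq1}\overline{\bigcup_{n\geq N}
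\spec|T^n|^{1/n}}.
\]
\item Let $\Gamma$ be a group with a finite symmetric generating set $S$ and
word length $|\cdot|$, and let $\rho$ be a representation of $\Gamma$ by
bounded operators on a Hilbert space. Suppose that there are numbers $t(w)$
with $\|\rho(w)^{-1}\|^{-1}\leq t(w)\leq\|\rho(w)\|$, such that $t(sw)/t(w)$
and $t(ws)/t(w)$ are bounded for $s\in S$, $w\in\Gamma$, and such that
$\theta(\rho(w),t(w))\leq De^{-|w|\tau}$ for some $D,\tau>0$. Then $\Gamma$ is
word hyperbolic.
\item Let $H$ be a discrete Schr\"odinger operator on $\ell^2(\Z^q)$ with a
bounded potential. Write it as $(H\psi)_k=\psi_{k+1}+\psi_{k-1}+H_k\psi_k$ with
$\psi_k\in\ell^2(\Z^{q-1})$, and let
$A_k=\left(\begin{smallmatrix}z-H_k&-\Id\\ \Id&0\end{smallmatrix}\right)$.
Then $z\notin\spec H$ if and only if $\theta(A(k,n),1)\leq De^{-n\tau}$ for
some $D,\tau>0$ and all $k,n$.
\end{enumerate}
\end{corollary}

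The description of dominated splittings by singular values goes back to Yoccoz
\cite{Yo} in dimension two and to Bochi and Gourmelon \cite{BG} for invertible
matrices. Their criterion is theorem \ref{thm:unif} with
$t=\sqrt{\sigma_d\sigma_{d+1}}$. Its geometric counterpart is the Morse lemma
of Kapovich, Leeb and Porti \cite{KLP}. Blumenthal and Morris \cite{BM}
treated injective cocycles on Banach spaces. Quas, Thieullen and Zarrabi
\cite{QTZ}, whose paper is our starting point, treated non-injective sequences
and bounded the angle explicitly. In these works the fast space has a finite
dimension $d$. The proofs in \cite{BM,QTZ} go through $d$-dimensional volumes,
and the resulting bounds degenerate as $d\to\infty$.

The infinite-dimensional versions of the theorem of Oseledets \cite{Os}, due to
Ruelle \cite{Ru}, Ma\~n\'e \cite{Ma}, Thieullen \cite{Th} and later authors
\cite{LL,FLQ,GQ1,GQ2,Bl}, have the same restriction, as does the recent
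effective version of Zaidan \cite{Za}. They split off finite-dimensional
spaces above the index of compactness. Bowen, Hayes and Lin \cite{BHL} obtain
a filtration when the operators lie in a von Neumann algebra with a trace, and
Gou\"ezel and Karlsson \cite{GK} obtain a functional that detects the drift.
In general $|A(\omega,n)|^{1/n}$ does not converge, see \cite{Sc} and
\cite[Example 8.4]{HS}. Dichotomies of infinite rank have been characterized
by the solvability of an inhomogeneous equation along whole orbits
\cite{CL,DZZ}. We know of no earlier criterion for them in terms of singular
values.

Item 1 of theorem \ref{thm:unif} accounts for all dominated splittings of a
bounded sequence which is uniformly invertible on $E_k\neq0$. Indeed, if the
domination has rate $2\tau$, then $t(k,n)=e^{-n\tau}\|(A(k,n)|E_k)^{-1}\|^{-1}$
is a threshold for a large enough $\mu$, and it satisfies (SG) by lemma
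\ref{lem:UV}. The regularity (T) takes the place of the fast invertibility
hypothesis of \cite{QTZ}. For a general threshold we prove that $C$ depends
only on $D,\tau,\mu$, but we do not give a formula for it.

Theorem \ref{thm:erg} contains the splittings of the semi-invertible
quasi-compact theorem on separable spaces. By the subadditive ergodic theorem
the limits $\chi_d=\lim\frac1n\log\sigma_d(A(\omega,n))$ exist, see
\cite{GQ2,Bl}, and by lemma \ref{lem:UV} every $\lambda\in(\chi_{d+1},\chi_d)$
is a gap. What is new is that every other gap gives a splitting as well. We
claim nothing about the structure inside an interval of $\Sigma$, except that
it carries no Oseledets splitting.

Item 1 of corollary \ref{cor} is due to Yamamoto \cite{Ya} for matrices. Norm
convergence of $|T^n|^{1/n}$ is known for matrices and for compact, spectral
and Riesz operators \cite{Na,BB,NS1,NS2}. In finite dimension item 2 is proved
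in \cite{KLP} and by Bochi, Potrie and Sambarino \cite{BPS}, from whom we take
the idea of deducing it from a splitting theorem. For $q=1$ item 3 is a form
of Johnson's theorem \cite{Jo}.

The paper is organized as follows. In section \ref{sec:con} we construct the
slow space by the method of Raghunathan \cite{Ra}. Running his approximation
backwards in time then gives a maximum principle: an orbit segment cannot be
much larger in the middle than at both ends. This replaces volumes, and yields
the fast space when $t\equiv1$. Section \ref{sec:exp} makes the constants
explicit by duality. Section \ref{sec:gen} treats general thresholds by a
self-improving estimate. Sections \ref{sec:erg} and \ref{sec:cor} contain the
proofs of theorem \ref{thm:erg} and corollary \ref{cor}.

\section{Construction of the slow and fast spaces}\label{sec:con}

\begin{notations}
For $a\leq b$ put $A_{b,a}:=A(a,b-a)$ and $t_{a,b}:=t(a,b-a)$, and let
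$L_k:=\max(1,\|A_k\|)$. We regard $A_k$ as a map from a copy $X_k$ of $X$ to a
copy $X_{k+1}$. For $x\in X_a$ we write
\[
x_b:=A_{b,a}x,\qquad |x|_b:=\|x_b\| .
\]
Lower indices of vectors are times, and upper indices are labels. Vectors
starting at different times are added at the later time. Thus $x-u$ means
$x-A_{a-1}u$ when $x\in X_a$ and $u\in X_{a-1}$. When $a$ is fixed we put
$p_j(x):=|x|_j/t_{a,j}$.
\end{notations}

In this section $t$ satisfies (T), but the operators need not be uniformly
bounded. We use the gap in the following form.

\begin{assumption}\label{ass}
There are numbers $\epsilon_{a,j}>0$, $j\geq a$, with finite tails
$\delta_{a,c}:=\sum_{j\geq c}\epsilon_{a,j}$, such that for all $j\geq a$ and
$x\in X_a$ some $u\in X_{a-1}$ satisfies
\begin{equation}\label{eq:step}
\max\big(|u|_{a-1},\,|u|_a,\,p_j(x-u),\,p_{j+1}(x-u),\,p_{j+2}(x-u)\big)
\leq\epsilon_{a,j}\max\big(|x|_a,\,p_{j+1}(x)\big).
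\end{equation}
\end{assumption}

Under the main hypothesis we may take $\epsilon_{a,j}=2De^{5\mu}e^{-(j-a)\tau}$,
since $p_{j+1}\leq e^{2\mu}p_j$. When $t\equiv1$, inequality \eqref{eq:step}
can be achieved as soon as
\begin{equation}\label{eq:eps}
\epsilon_{a,j}>\max(L_{a-1},\,L_jL_{j+1})\,g(a,j-a,1).
\end{equation}

The first lemma starts from a vector which is not fast at time $b$. Small
corrections make it slow at any other time $j$, earlier or later.

\begin{lemma}[\bf Two-sided Raghunathan estimate]\label{lem:rag}
Let $a\leq c<b$ with $\delta_{a,c}\leq\frac12$. Let $x\in X_a$ and
$J:=\max(|x|_a,p_b(x))$. There are $u^j\in X_{a-1}$, $j\geq c$, such that
$v^j:=x-u^j$ satisfies
\begin{gather*}
\max\big(p_j(v^j),\,p_{j+1}(v^j)\big)\leq2\epsilon_{a,j}J\qquad(j\geq c),\\
|u^{b-1}|_i+\sum_{j\geq c}|u^{j+1}-u^j|_i\leq2\delta_{a,c}J
\qquad(i=a-1,\,a).
\end{gather*}
\end{lemma}

\begin{proof}
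We may assume $J=1$. Apply \eqref{eq:step} with $j=b-1$ to $x$ and subtract the
resulting $u$; this defines $v^{b-1}$. For $j=b-2,\dots,c$, define $v^j$ in
the same way by applying \eqref{eq:step} with index $j$ to $v^{j+1}$. For
$j=b,b+1,\dots$, define $v^j$ by applying it with index $j$ to $v^{j-1}$.

We check by induction that the right side of \eqref{eq:step} is always at most
$2\epsilon_{a,j}$. Each index is used once, so the vector $v^{j\pm1}$ being
corrected has norm at most $1+2\delta_{a,c}\leq2$ at time $a$. Moreover
$p_{j+1}(v^{j\pm1})\leq2\epsilon_{a,j\pm1}\leq1$ by the preceding step. Both
estimates follow.
\end{proof}

We define the \emph{slow space}
\[
F_a:=\{x\in X_a:\ \text{there are } y^j\to x \text{ in } X_a
\text{ with } p_j(y^j)\to0\},
\]
and we write $d_b(x):=\dist(x_b,F_b)$.

\begin{lemma}[\bf Existence of the slow space]\label{lem:slow}
$F_a$ is a closed subspace and $A_aF_a\subset F_{a+1}$. The induced maps
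$\bar A_a:X/F_a\to X/F_{a+1}$ are onto. For $a<b$ and $x\in X_a$,
\begin{equation}\label{eq:dist}
d_a(x)\leq2\delta_{a,b-1}\max\big(|x|_a,\,p_b(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
$F_a$ is the set on which the seminorms $x\mapsto\inf_y(|x-y|_a+p_j(y))$ tend
to $0$. They are bounded by the norm, so $F_a$ is a closed subspace.
Equivariance follows from (T).

In lemma \ref{lem:rag} the $u^j$ converge to some $u\in X_{a-1}$, with
$x-u\in F_a$ and $|u|_a\leq2\delta_{a,c}J$. Taking $b=c+1$ large shows that
$\bar A_{a-1}$ is onto. Taking $c=b-1$ proves \eqref{eq:dist} when
$\delta_{a,b-1}\leq\frac12$, and otherwise \eqref{eq:dist} is trivial.
\end{proof}

For the rest of this section $t\equiv1$. For $a\leq c$ let $M(a,c)$ be the
least number $\geq1$ such that
\begin{equation}\label{eq:max}
|x|_c\leq M(a,c)\max(|x|_a,|x|_b)\qquad\text{for all }x\in X_a
\text{ and all }b\geq c .
\end{equation}
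Clearly $M(a,c)\leq\max(1,\|A_{c,a}\|)$. The next lemma shows that moving $a$
further into the past costs almost nothing.

\begin{lemma}[\bf First crucial step]\label{lem:max}
Let $a\leq a'\leq c$ and $\Lambda:=\max(1,\|A_{a',a}\|)$. If
$\delta_{a,c}\leq\frac12$, then
\begin{equation}\label{eq:rec}
M(a,c)\leq(1+8\Lambda\delta_{a,c})\,M(a',c).
\end{equation}
Moreover, for all $a\leq c$,
\begin{equation}\label{eq:Fdecay}
\|A_{c,a}|F_a\|\leq8\delta_{a,c}\,M(a,c).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta:=\delta_{a,c}$ and assume $\delta\leq\frac12$. Let $x\in X_a$,
$b>c$ and $J:=\max(|x|_a,|x|_b)$. With the vectors of lemma \ref{lem:rag},
\[
x=v^c+\sum_{j=c}^{b-2}w^j+u^{b-1},\qquad w^j:=v^{j+1}-v^j=u^j-u^{j+1}.
\]
We have $|v^c|_c\leq2\delta J$. The norms at time $a'$ of all the other terms
add up to at most $2\Lambda\delta J$. Each of these terms is also controlled at
a time after $c$:
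\[
|w^j|_{j+1}\leq2(\epsilon_{a,j}+\epsilon_{a,j+1})J,\qquad
|u^{b-1}|_b\leq|x|_b+2\epsilon_{a,b-1}J .
\]
The right sides add up to at most $|x|_b+4\delta J$. We apply \eqref{eq:max} to
each term, with left end $a'$ and with its own right end, and obtain
\begin{equation}\label{eq:fine}
|x|_c\leq M(a',c)\big(|x|_b+8\Lambda\delta J\big).
\end{equation}
This is trivially true for $b=c$ too, and gives \eqref{eq:rec}.

Let $f\in F_a$, and let $y^b\to f$ with $|y^b|_b\to0$. Apply \eqref{eq:fine} to
$y^b$ with $a'=a$ and let $b\to\infty$. This gives \eqref{eq:Fdecay}. If
$\delta>\frac12$, use \eqref{eq:max} in place of \eqref{eq:fine}.
\end{proof}

In the ergodic case we shall have uniform constants only at certain times.
Call a set $G\subset\Z$ \emph{admissible} if it is unbounded in both directions
and if, for consecutive elements $a<a'$ of $G$,
\[
\sum_{k=a}^{a'-1}(1+\log L_k)=o(|a|)\qquad\text{as }|a|\to\infty .
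\]

\begin{proposition}[\bf Existence of the fast space]\label{prop:split}
Let $t\equiv1$, let $G$ be admissible, and suppose that
$\delta_{a,a+n}\leq Re^{-n\tau}$ for all $a\in G$ and $n\geq0$.
\begin{enumerate}
\item For every $c\in\Z$, the number $M_c:=\sup\{M(a,c):a\in G,\ a\leq c\}$ is
finite.
\item Suppose also that $\sup_{c\in G}M_c<\infty$. Let $\mathcal E$ be the space
of sequences $(e_k)_{k\in\Z}$ such that $e_{k+1}=A_ke_k$ and $e_k\to0$ as
$k\to-\infty$, and let $E_k:=\{e_k:e\in\mathcal E\}$. Then $X=E_k\oplus F_k$ is
an equivariant splitting, $F_k=\{x:A(k,n)x\to0\}$, and for every $k$,
\[
\|A(k,n)|F_k\|+\|(A(k-n,n)|E_{k-n})^{-1}\|\leq e^{-n\tau+o(n)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For consecutive $a<a'$ in $G$ tending to $-\infty$, the factor in
\eqref{eq:rec} is at most $1+e^{-|a|\tau+o(|a|)}$. The product of these factors
converges, which proves item 1. We prove item 2 in three steps.

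{\it Step 1. The slow space is contracted.} By \eqref{eq:Fdecay}, the numbers
$e^{(c-a)\tau}\|A_{c,a}|F_a\|$ are bounded for $a\leq c$ in $G$. Cut an
arbitrary interval $[k,l]$ at its first and last points of $G$, if it has any.
Admissibility controls the end pieces. Hence, for each $\eta>0$,
\begin{equation}\label{eq:Fall}
\|A_{l,k}|F_k\|\leq C_\eta\,e^{-(l-k)\tau+\eta(|k|+|l|)}\qquad(k\leq l).
\end{equation}
This gives the estimate on $F_k$ and its description.

{\it Step 2. The quotient is expanded.} Fix $b$, and choose $N$ such that
$M_b\|A_{b+N,b}|F_b\|\leq\frac12$. Let $a<b$ be in $G$ and $x\in X_a$. For any
decomposition $x_b=f+w$ with $f\in F_b$, inequality \eqref{eq:max} gives
\[
|x|_b\leq M_b|x|_a+M_b|x|_{b+N}
\leq M_b|x|_a+\tfrac12(|x|_b+\|w\|)+M_b\|A_{b+N,b}\|\,\|w\| .
\]
Thus $|x|_b\leq M'(|x|_a+d_b(x))$, with $M'\geq1$ independent of $a$ and $x$.
By \eqref{eq:dist},
\[
d_a(x)\leq2\delta_{a,b-1}M'\big(|x|_a+d_b(x)\big).
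\]
Adding an element of $F_a$ to $x$ changes neither $d_a(x)$ nor $d_b(x)$, so we
may replace $|x|_a$ by $d_a(x)$. For all sufficiently negative $a\in G$ we get
\begin{equation}\label{eq:quot}
d_a(x)\leq Ce^{-|a|\tau}d_b(x),
\end{equation}
where $C$ depends on $b$. So $\bar A_{b-1}\cdots\bar A_a$ is injective. All its
factors are onto, hence $\bar A_{b-1}$ is bijective. This holds for every $b$.

{\it Step 3. The fast space.} Fix $b$ and a unit vector $x\in X_b$. Let
$a_0>a_1>\cdots$ be the points of $G$ below a negative time from which
\eqref{eq:quot} holds. Choose $z^i\in X_{a_i}$ with $z^i_b\in x+F_b$ and
$\|z^i\|\leq2Ce^{-|a_i|\tau}$. Fix $0<\eta<\tau/3$. The constants $C_\eta$
below do not depend on $x$. The vector $z^{i+1}-z^i$ lies in $F_{a_i}$ by step
2, and its norm is at most $C_\eta e^{-|a_i|(\tau-\eta)}$ by admissibility. By
\eqref{eq:Fall},
\[
|z^{i+1}-z^i|_k\leq C_\eta\,e^{-|a_i|(\tau-2\eta)+\eta|k|}\qquad(k\geq a_i).
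\]
Hence $e_k:=\lim_iz^i_k$ exists for every $k$. It satisfies $e_{k+1}=A_ke_k$ and
$e_b\in x+F_b$. Given $k\leq a_0$, let $i$ be the first index with $a_i\leq k$.
Then $|z^i|_k\leq C_\eta e^{-|k|(\tau-\eta)}$, and summing the differences from
$i$ onwards gives
\begin{equation}\label{eq:back}
\|e_k\|\leq C_\eta\,e^{-|k|(\tau-3\eta)} .
\end{equation}
In particular $e\in\mathcal E$.

If $e\in\mathcal E$ and $e_b\in F_b$, then $e_k\to0$ at both ends of $\Z$. By
\eqref{eq:max} and item 1, $e_c=0$ for all $c$. Therefore $e\mapsto e_b+F_b$ is
a bijection from $\mathcal E$ onto $X/F_b$, for every $b$. It follows that
$X=E_b\oplus F_b$ and that $A_b:E_b\to E_{b+1}$ is bijective. The construction
bounds $\Pi_bx=e_b$ uniformly on unit vectors, so $E_b$ is closed. The estimate
on the inverses is \eqref{eq:back}.
\end{proof}

\section{Proof of item 2 of theorem \ref{thm:unif}}\label{sec:exp}

Here $t\equiv1$. By \eqref{eq:eps} we may take
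$\epsilon_{a,a+n}=2De^{2\mu}e^{-n\tau}$. Write $\delta_n:=\delta_{a,a+n}$ and
$N:=\lceil\tau^{-1}\log\Theta\rceil$. Then
\begin{equation}\label{eq:N}
\delta_n\leq\tfrac1{16}\Theta e^{-\mu}e^{-n\tau},\qquad
e^\mu\sum_{n\geq N}\delta_n\leq\tfrac1{16},\qquad e^{N\mu}\leq\tfrac12M .
\end{equation}

{\it Step 1. The splitting.} We have $M(c-n,c)\leq e^{N\mu}$ for $n\leq N$.
Applying \eqref{eq:rec} repeatedly with $a'=a+1$ gives, for all $a\leq c$,
\[
M(a,c)\leq e^{N\mu}\prod_{n>N}(1+8e^\mu\delta_n)\leq e^{N\mu}e^{1/2}\leq M .
\]
Proposition \ref{prop:split} with $G=\Z$ provides the splitting. From
\eqref{eq:Fdecay}, and from \eqref{eq:max} with $a\to-\infty$, we obtain
\begin{equation}\label{eq:first}
\|A(k,n)|F_k\|\leq8M\delta_n,\qquad\|(A(k,n)|E_k)^{-1}\|\leq M .
\end{equation}

{\it Step 2. Duality.} By lemma \ref{lem:dual}, step 1 also applies to the
adjoint operators, read backwards in time. This gives splittings
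$X_b^*=E'_b\oplus F'_b$. Every $\xi\in F'_b$ satisfies
$\|A_{b,a}^*\xi\|\leq8M\delta_{b-a}\|\xi\|$. Every $\xi\in E'_b$ can be written
$A_{l,b}^*\xi^l$ with $\xi^l\to0$ as $l\to+\infty$. Pairing with orbits shows
that $F'_b\subset E_b^\perp$ and $E'_b\subset F_b^\perp$. Since
$E_b^\perp\cap F_b^\perp=0$, it follows that $F'_b=E_b^\perp$. By the
Hahn--Banach theorem,
\[
\dist(A(k,n)x,E_{k+n})\leq8M\delta_n\|x\|\qquad(x\in X_k).
\]

{\it Step 3. The angle.} Let $x\in X_k$ be a unit vector. By step 2 there are
$y^n\in E_k$ with $|x-y^n|_{k+n}\leq9M\delta_n$. By \eqref{eq:first},
\[
\|y^N\|\leq M(e^{N\mu}+9M\delta_N),\qquad
\|y^{n+1}-y^n\|\leq9M^2(e^\mu\delta_n+\delta_{n+1}).
\]
By \eqref{eq:N}, the $y^n$ converge to some $y\in E_k$ with
$\|y\|\leq(\frac12+\frac9{16}+\frac{18}{16})M^2\leq3M^2$. The definition of
$F_k$ shows that $x-y\in F_k$. Hence $\|\Pi_k\|\leq3M^2$.

Finally let $e\in E_k$ and $n\geq1$. By \eqref{eq:dist} and \eqref{eq:first},
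\[
\|e\|\leq\|\Pi_k\|\,d_k(e)\leq6M^3\delta_{n-1}\|A(k,n)e\| .
\]
Since $\tau\leq\mu$, both $8M\delta_n$ and $6M^3\delta_{n-1}$ are at most
$\Theta M^3e^{-n\tau}$. \qed

\section{Proof of items 1 and 3 of theorem \ref{thm:unif}}\label{sec:gen}

Item 3 is lemma \ref{lem:hilb}, because $\theta(T,t)\leq\epsilon$ means that
$\spec|T|$ misses $(\epsilon t,t/\epsilon)$. If \eqref{eq:dom} holds, lemma
\ref{lem:UV} with $U=E_{k-1}$, $V=F_k$ and $\epsilon=Ce^{2\mu}e^{-n\tau}$ gives
(SG) for large $n$. For the remaining $n$ we have $g\leq e^{2n\mu}$, by taking
$u=0$ in \eqref{eq:g}.

From now on we assume (SG). A general threshold is not multiplicative, so it
cannot be reduced to $1$ by rescaling the operators. We shall compare the
cocycle on $F_k$ with the cocycle on $X/F_k$. Unless stated otherwise, $C$
denotes constants that depend only on $D,\tau,\mu$.

\begin{lemma}\label{lem:three}
Let $a\leq b$.
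\begin{enumerate}
\item For $x\in X_a$ we have
$d_a(x)\leq Ce^{-(b-a)\tau}(|x|_a+|x|_b/t_{a,b})$.
\item For $f\in F_a$ there is $y\in X_a$ with
$|f-y|_a+|y|_b/t_{a,b}\leq Ce^{-(b-a)\tau}|f|_a$.
\item $\bar A_a$ is bijective and $\|\bar A_a^{-1}\|\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is \eqref{eq:dist}. Let $N_0$ be the least integer such that
$\delta_{a,a+N_0}\leq\frac12$; it does not depend on $a$. In item 2 take $y=0$
if $b-a<N_0$ or $f=0$. Otherwise choose $y^j\to f$ with $p_j(y^j)\to0$. For a
large $j$, apply lemma \ref{lem:rag} to $y^j$ with $(b,j)$ in place of $(c,b)$,
and take $y=v^b$.

For item 3 let $w\in X_{a+1}$. Apply lemma \ref{lem:rag} at time $a+1$, with
$c=a+1+N_0$ and $b=c+1$, so that $J\leq C\|w\|$. We get vectors $u^j(w)\in X_a$,
$j\geq c$, such that
\[
\|u^j(w)\|+|w-u^j(w)|_j/t_{a+1,j}\leq C\|w\|,\qquad
w-\lim_ju^j(w)\in F_{a+1}.
\]
It remains to prove injectivity. If $A_ax\in F_{a+1}$, write $A_ax=y^j+w^j$
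with $w^j\to0$ and $|y^j|_j/t_{a+1,j}\to0$. Then $x-u^j(w^j)\to x$ and
$|x-u^j(w^j)|_j/t_{a,j}\to0$. So $x\in F_a$.
\end{proof}

We introduce the two submultiplicative quantities
\[
P_{a,b}:=\|A_{b,a}|F_a\|,\qquad Q_{a,b}:=\|(\bar A_{b-1}\cdots\bar A_a)^{-1}\| .
\]
Let us multiply each $A_k$ by a number $s_k>0$ and each $t_{a,b}$ by
$s_a\cdots s_{b-1}$. This changes neither the spaces $F_k$ nor items 1 and 2 of
lemma \ref{lem:three}. The next lemma says that a bound on $P$ improves by
itself on any interval where it lies above the threshold, and similarly for
$Q$.

\begin{lemma}[\bf Second crucial step]\label{lem:improve}
Suppose that, after such a rescaling, {\rm(B)} and {\rm(T)} hold with a
constant $\nu\geq\tau$ in place of $\mu$. Let $\eta:=\tau^3/(12\nu^2)$ and
$K\geq1$. There is $K'$, depending only on $K,\nu,D,\tau,\mu$, such that the
rescaled sequence has the following properties.
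\begin{enumerate}
\item If $P_{k,l}\leq K$ for all $k\leq l$, then $P_{a,b}\leq K'e^{-(b-a)\eta}$
whenever $t_{a,b}\leq1$.
\item If $Q_{k,l}\leq K$ for all $k\leq l$, then $Q_{a,b}\leq K'e^{-(b-a)\eta}$
whenever $t_{a,b}\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $C$ may also depend on $\nu$. We may assume that $n:=b-a$ is
large in terms of $K,\nu,D,\tau,\mu$.

{\it Part 1.} Let $a'$ minimize $t_{c,b}\,e^{-(b-c)\tau/2}$ over $c\in[a,b]$, and
put $m:=b-a'$. Then $t_{a',b}\leq e^{m\tau/2}t_{c,b}$ for $c\in[a',b]$. Comparing
with $c=a$ gives $e^{-m(\nu+\tau/2)}\leq e^{-n\tau/2}$, so $m\geq n\tau/(3\nu)$.
Put $N:=\lfloor m\tau/(4\nu)\rfloor$ and $l:=b+N$. Then
\begin{equation}\label{eq:mN}
e^{2N\nu}\leq e^{m\tau/2},\qquad N\leq m/4,\qquad N\tau\geq n\eta-\tau .
\end{equation}

Let $f\in F_{a'}$ be a unit vector, and let $y$ be given by item 2 of lemma
\ref{lem:three} on $[a',b]$. For $c\in[a',b]$ we have
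$|y|_b\leq Ce^{-m\tau/2}t_{c,b}$. Hence $|y|_b\leq Ce^{-N\tau}$ and
$|y|_l\leq Ct_{c,l}$. Let $Y:=1+\max_{a'\leq c\leq b}|y|_c$. By item 1 of lemma
\ref{lem:three} on $[c,l]$, there are $f^c\in F_c$ with
\[
\|f^c-y_c\|\leq Ce^{-(l-c)\tau}Y\qquad(a'\leq c\leq b).
\]
The errors $f^{a'}-f$ and $f^{c+1}-A_cf^c$ belong to the slow spaces, and their
norms add up to at most $Ce^{-N\tau}Y$. Since $P\leq K$, it follows that
\[
|y-f|_c\leq CKe^{-N\tau}Y\qquad(a'\leq c\leq b).
\]
So $Y\leq1+K+CKe^{-N\tau}Y$. As $n$ is large, $Y\leq4K$. Taking $c=b$ gives
$|f|_b\leq CK^2e^{-N\tau}$. Thus $P_{a,b}\leq KP_{a',b}\leq CK^3e^{-n\eta}$.

{\it Part 2.} Now let $a'$ maximize $t_{c,b}\,e^{(b-c)\tau/2}$ over $c\in[a,b]$,
and define $m,N,l$ as before. Again \eqref{eq:mN} holds, and
$t_{c,b}\leq e^{m\tau/2}t_{a',b}$ for $c\in[a',b]$. We use that $Q_{c,c'}$ is the
norm of the inverse of $A_{c',c}^*:F_{c'}^\perp\to F_c^\perp$.

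Let $\xi\in F_{a'}^\perp$ be a unit vector, and define $\xi_c\in F_c^\perp$ by
$A_{c,a'}^*\xi_c=\xi$, so that $\|\xi_c\|\leq K$. We have
$|\langle\xi,x\rangle|\leq d_{a'}(x)$. By item 1 of lemma \ref{lem:three} on
$[a',l]$ and the Hahn--Banach theorem, there is $\zeta\in X_l^*$ such that,
with $\zeta_c:=A_{l,c}^*\zeta$,
\[
\|\xi-\zeta_{a'}\|+t_{a',l}\|\zeta\|\leq Ce^{-(m+N)\tau}.
\]
By \eqref{eq:mN} this gives $\|\zeta_b\|\leq Ce^{-N\tau}$, and
$t_{c,l}\|\zeta\|\leq C$ for $c\in[a',b]$. For a unit vector $f\in F_c$, take $y$
from item 2 of lemma \ref{lem:three} on $[c,l]$. Then
\[
|\langle\zeta_c,f\rangle|\leq\|\zeta_c\|\,|f-y|_c+\|\zeta\|\,|y|_l
\leq Ce^{-(l-c)\tau}Y,\qquad Y:=1+\max_{a'\leq c\leq b}\|\zeta_c\| .
\]
So there are $h^c\in F_c^\perp$ with $\|h^c-\zeta_c\|\leq Ce^{-(l-c)\tau}Y$. The
errors $h^{a'}-\xi$ and $A_c^*h^{c+1}-h^c$ annihilate the slow spaces, and their
norms add up to at most $Ce^{-N\tau}Y$. Carrying them forward by the inverse
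maps gives $\|\zeta_c-\xi_c\|\leq CKe^{-N\tau}Y$. As in part 1 we deduce
$Y\leq4K$, then $\|\xi_b\|\leq CK^2e^{-N\tau}$, and finally
$Q_{a,b}\leq CK^3e^{-n\eta}$.
\end{proof}

Let $\Delta_n$ be the supremum of $P_{a,a+n}Q_{a,a+n}$ over all $a$, and over all
spaces, sequences and thresholds satisfying the main hypothesis with the given
$D,\tau,\mu$.

\begin{lemma}\label{lem:ratio}
$\Delta_n$ tends to zero exponentially fast.
\end{lemma}

\begin{proof}
By lemma \ref{lem:three} there is $\nu_0\geq\mu$, depending only on
$D,\tau,\mu$, such that $\|\bar A_k^{-1}\|\leq e^{\nu_0}$. The sequence
$\Delta_n$ is submultiplicative, so $r_0:=\lim\frac1n\log\Delta_n$ exists, and
$r_0\leq2\nu_0$. Suppose that $r_0\geq0$. Let $\eta$ be given by lemma
\ref{lem:improve} for $\nu=5\nu_0$. Put $r:=r_0+\eta/2\leq3\nu_0$, and fix
$\ell\geq1$ with $\Delta_\ell\leq e^{r\ell}$.

Consider a sequence with $X/F_k\neq0$; the others have $Q=0$. Define
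\[
\psi_k:=-\tfrac1\ell\log Q_{j\ell,(j+1)\ell}\quad(j\ell\leq k<(j+1)\ell),\qquad
\Psi_{a,b}:=e^{\psi_a+\cdots+\psi_{b-1}} .
\]
(Separating weights of this kind are used in \cite{Go}.) Then
$|\psi_k|\leq\nu_0$. Cutting $[a,b]$ at the multiples of $\ell$ gives
\[
P_{a,b}\leq Ke^{r(b-a)}\Psi_{a,b},\qquad Q_{a,b}\leq K\Psi_{a,b}^{-1},\qquad
K:=e^{4\ell\nu_0}.
\]
If $t_{a,b}\leq\Psi_{a,b}$, apply item 1 of lemma \ref{lem:improve} with
$s_k=e^{-\psi_k-r}$. Otherwise apply item 2 with $s_k=e^{-\psi_k}$. In both cases
$P_{a,b}Q_{a,b}\leq KK'e^{(r-\eta)(b-a)}$, and $KK'$ does not depend on the
sequence. Hence $r_0\leq r-\eta<r_0$, which is absurd.
\end{proof}

\begin{proof}[End of the proof of item 1]
If $F_k=X$, put $\Pi_k=0$. Otherwise let $x\in X_b$. Call \emph{lift} of $x$ a
sequence $z^n\in X_{b-n}$, $n\geq0$, such that $z^n_b\in x+F_b$ and
$\|z^n\|=O(Q_{b-n,b})$. There is one with $\|z^n\|\leq2Q_{b-n,b}\|x\|$. For any
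lift, $z^{n+1}-z^n$ belongs to $F_{b-n}$ and has norm $O(Q_{b-n,b})$, so
$|z^{n+1}-z^n|_b=O(\Delta_n)$. By lemma \ref{lem:ratio} the limit
$\Pi_bx:=\lim_nz^n_b$ exists. The same estimate, applied to the difference of
two lifts, shows that it does not depend on the lift.

Thus $\Pi_b$ is linear, $\|\Pi_b\|\leq C$, $\Pi_b$ vanishes on $F_b$, and
$x-\Pi_bx\in F_b$. So $\Pi_b$ is a projector with kernel $F_b$. Since
$Q_{b-n,b}\leq e^\mu Q_{b-n,b+1}$, a lift of $x$ yields a lift of $A_bx$, and
therefore $A_b\Pi_b=\Pi_{b+1}A_b$. Put $E_b:=\Pi_bX$. The map $A_b|E_b$ is
conjugate to $\bar A_b$, so we have an equivariant splitting.

It remains to locate the rates. Let $n=b-a$. For $e\in E_a$, item 1 of lemma
\ref{lem:three} gives
\[
\|e\|\leq C\,d_a(e)\leq Ce^{-n\tau}\big(\|e\|+|e|_b/t_{a,b}\big).
\]
For $f\in F_a$ and $y$ as in item 2 of that lemma,
$f_b=A_{b,a}(\Id-\Pi_a)(f-y)+(\Id-\Pi_b)y_b$. Hence
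\[
P_{a,b}\leq Ce^{-n\tau}(P_{a,b}+t_{a,b}).
\]
These inequalities give \eqref{eq:dom} as soon as $Ce^{-n\tau}\leq\frac12$. For
smaller $n$, \eqref{eq:dom} follows from (B), (T) and item 3 of lemma
\ref{lem:three}.
\end{proof}

\section{Proof of theorem \ref{thm:erg}}\label{sec:erg}

Put $L(\omega):=\max(1,\|A(\omega)\|)$. By Birkhoff's theorem $L$ is tempered.
The same theorem shows that, if $\mathbb P(\Omega')>0$, then the set
$\{k:\varphi^k\omega\in\Omega'\}$ is admissible for almost every $\omega$. Indeed
the ratio of consecutive visit times tends to $1$, and the averages of
$1+\log L$ converge in both directions of time. The functions $g$ and $M(a,c)$
are measurable in $\omega$, since the suprema and infima that define them may
be taken over a countable dense set of vectors.

\begin{proof}[Proof of item 1]
Replacing $A$ by $e^{-\lambda}A$ and $e^{n\lambda}$ by $1$ changes $g$ by a factor
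at most $e^{2|\lambda|}$. So we may assume $\lambda=0$.

{\it Step 1. Necessity and uniqueness.} Suppose that there is an Oseledets
splitting at $0$. Lemma \ref{lem:UV}, with $U=E(\varphi^{-1}\omega)$ and
$V=F(\omega)$, gives $g(\omega,n,1)\leq e^{-n\tau+o(n)}$. So $0$ is a gap. By
\eqref{eq:ose} and temperedness, every $x\notin F(\omega)$ satisfies
\begin{equation}\label{eq:grow}
\liminf_n\tfrac1n\log\|A(\omega,n)x\|\geq\tau .
\end{equation}
Hence $F(\omega)=\{x:A(\omega,n)x\to0\}$. If an orbit $(e_k)$ tends to $0$ at
$-\infty$, then
\[
(\Id-\Pi(\omega))e_0=A(\varphi^{-n}\omega,n)(\Id-\Pi(\varphi^{-n}\omega))e_{-n}
\longrightarrow0 .
\]
Hence $E(\omega)$ is the set of values at time $0$ of such orbits. This proves
uniqueness.

{\it Step 2. Existence.} Suppose that $0$ is a gap. Put
\[
\epsilon(\omega,n):=L(\varphi^{-1}\omega)L(\varphi^n\omega)L(\varphi^{n+1}\omega)\,
g(\omega,n,1)+e^{-n}.
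\]
Almost surely this decays exponentially. By \eqref{eq:eps}, assumption
\ref{ass} holds along almost every orbit with
$\epsilon_{a,j}=\epsilon(\varphi^a\omega,j-a)$. Choose $\tau_1,R>0$ such that
\[
\Omega_1:=\Big\{\omega:\sum_{j\geq n}\epsilon(\omega,j)\leq Re^{-n\tau_1}
\text{ for all }n\geq0\Big\}
\]
has positive measure. By item 1 of proposition \ref{prop:split}, the function
\[
M_*(\omega):=\sup\{M(a,0):a\leq0,\ \varphi^a\omega\in\Omega_1\}
\]
is finite almost everywhere. It is therefore bounded on some
$\Omega_2\subset\Omega_1$ of positive measure. Item 2 of the proposition applies
with $G$ the set of visit times to $\Omega_2$. It gives, along almost every
orbit, an equivariant splitting by the spaces $E(\omega)$, $F(\omega)$ described
in step 1.

{\it Step 3. Measurability.} Fix $x\in X$. The conditions
\[
e_{k+1}=A(\varphi^k\omega)e_k\ \ (k<0),\qquad\lim_{k\to-\infty}e_k=0,\qquad
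\lim_{n\to\infty}A(\omega,n)(x-e_0)=0
\]
define a measurable set of pairs $(\omega,(e_k)_{k\leq0})$. It has exactly one
point above almost every $\omega$, namely $e_k=A(\omega,k)\Pi(\omega)x$. The
projection to a complete probability space of a measurable subset of its
product with a Polish space is measurable \cite[Theorem III.23]{CV}. Hence each
$e_k$ is a measurable function of $\omega$.

{\it Step 4. Temperedness.} Fix $0<\tau<\tau_1$, and let $C(\omega)\geq1$ be the
least constant for which \eqref{eq:ose} holds. It is finite by step 2 and
measurable by step 3. The equivariance of $F$ and the identity
\[
A(\omega,-n)\Pi(\omega)=A(\varphi\omega,-n-1)\Pi(\varphi\omega)A(\omega)
\]
give $C(\omega)\leq e^\tau L(\omega)C(\varphi\omega)$. Choose a set of positive
measure on which $C$ is bounded, and iterate this inequality from time $k$ to
the next visit to that set. The visit times are admissible, so
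$\log C(\varphi^k\omega)=o(|k|)$.
\end{proof}

\begin{proof}[Proof of item 2]
A splitting that satisfies \eqref{eq:ose} is an Oseledets splitting at each
point of $(\lambda-\tau,\lambda+\tau)$. So $\Sigma$ is closed, and the splitting is
locally constant in $\lambda\notin\Sigma$. Taking $u=0$ in \eqref{eq:g} shows
that every $\lambda>\int\log L\,d\mathbb P$ is a gap.

The descriptions in step 1 give $F^\alpha\subset F^\beta$ and
$E^\beta\subset E^\alpha$, whence the decomposition. By ergodicity the middle
space vanishes almost everywhere or almost nowhere. If $[\alpha,\beta]$ misses
$\Sigma$, the two splittings agree by local constancy, and the middle space
vanishes. Conversely, if it vanishes, the two splittings agree and form an
Oseledets splitting at every point of $[\alpha,\beta]$.

Cover $\R\setminus\Sigma$ by countably many intervals
$(\lambda-\tau,\lambda+\tau)$ as above. For almost every $\omega$, each such
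interval and each $x$, there are two cases. If $x\in F^\lambda(\omega)$, the
upper limit of $\frac1n\log\|A(\omega,n)x\|$ is at most $\lambda-\tau$. If not,
the lower limit is at least $\lambda+\tau$, by \eqref{eq:grow}. This proves the
last assertions.
\end{proof}

\begin{proof}[Proof of item 3]
Let $h(\omega,\lambda):=\liminf_n\dist\big(\lambda,
\frac1n\log\spec|A(\omega,n)|\big)$. The set in the statement is the zero set of
$h(\omega,\cdot)$. As $\max(1,\|A^{\pm1}\|)$ is tempered, lemma \ref{lem:hilb}
gives
\[
\limsup_n\tfrac1n\log g(\omega,n,e^{n\lambda})=-h(\omega,\lambda).
\]
It is thus enough to show that $h(\omega,\cdot)$ is almost surely independent of
$\omega$.

Let $T,B$ be invertible with $\|B^{\pm1}\|\leq K$. Then
$K^{-2}TT^*\leq TBB^*T^*\leq K^2TT^*$. The logarithm is operator monotone, so
$\|\log(TBB^*T^*)-\log(TT^*)\|\leq2\log K$. Hence $\log\spec|TB|$ and
$\log\spec|T|$ are at Hausdorff distance at most $\log K$. With $B=A(\omega)$ and
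$T=A(\varphi\omega,n)$ we get $h(\varphi\omega,\lambda)=h(\omega,\lambda)$. By
ergodicity $h(\cdot,\lambda)$ is almost surely constant for each rational
$\lambda$, and $h$ is $1$-Lipschitz in $\lambda$.
\end{proof}

\section{Proof of corollary \ref{cor}}\label{sec:cor}

\begin{proof}[Proof of item 1]
Both sides are subsets of $(0,\infty)$ that scale with $T$. So it is enough to
decide when they contain $1$. The right side misses $1$ if and only if
$\theta(T^n,1)$ decays exponentially. By theorem \ref{thm:unif}, this holds if
and only if the constant sequence $A_k=T$ satisfies \eqref{eq:dom} with
$t\equiv1$, for some $\tau>0$. In that case $F_k=\{x:T^nx\to0\}$ and
$E_k=\{x:T^{-n}x\to0\}$ do not depend on $k$. The condition therefore says that
$T=T_E\oplus T_F$, where $T_E^{-1}$ and $T_F$ have spectral radius less than $1$.
By the Riesz decomposition, this means that $\spec T$ misses the unit circle.
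\end{proof}

\begin{proof}[Proof of item 2]
The function $t'(w):=\min(t(w),1/t(w^{-1}))$ satisfies the same assumptions as
$t$. Let $p(w)$ be the spectral projector of $|\rho(w)|$ for $[0,t'(w)]$. It is
non-zero when $|w|$ is large. We join $w$ to $sw$ in the Cayley graph. For
neighbours $w,w'$,
\[
\|(\Id-p(w'))p(w)\|\leq De^{-|w'|\tau}\,t'(w')^{-1}\|\rho(w')p(w)\|
\leq Ce^{-|w|\tau}.
\]
By symmetry, $\|p(w')-p(w)\|\leq Ce^{-|w|\tau}$.

Suppose that $\Gamma$ is not hyperbolic. Then there are geodesic triangles with
one side $[a_i,b_i]$ through the identity, and with the two other sides at
distance $R_i\to\infty$ from the identity. A geodesic has at most $2r+1$
vertices of word length $r$. Summing along the two other sides gives
$\|p(a_i)-p(b_i)\|\to0$. Along a subsequence, the sides $[a_i,b_i]$ converge to
a geodesic $(w_k)_{k\in\Z}$, with $w_0$ the identity. Summing along $[a_i,b_i]$
then shows that $p(w_n)$ and $p(w_{-n})$ converge in norm to the same projector
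$p\neq0$.

Theorem \ref{thm:unif} applies to $A_k=\rho(w_{k+1}w_k^{-1})$ and
$t(k,n)=t(w_{k+n}w_k^{-1})$. Let $x$ be a unit vector in the range of $p$, and
put $y^k:=p(w_k)x$. Then $y^k\to x$ as $k\to\pm\infty$, and
\[
\|A(0,n)y^n\|\leq t(0,n),\qquad\|A(-n,n)^{-1}y^{-n}\|\leq1/t(-n,n).
\]
By \eqref{eq:dom}, $\Pi_0y^n\to0$ and $(\Id-\Pi_0)y^{-n}\to0$. So $x=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of item 3]
The $A_k^{\pm1}$ are uniformly bounded. By theorem \ref{thm:unif}, the condition
on $\theta$ is equivalent to an exponential dichotomy, that is, to
\eqref{eq:dom} with $t\equiv1$ for some $\tau>0$. It is classical \cite{CL} that
a bounded sequence has an exponential dichotomy if and only if
$(x_k)\mapsto(x_{k+1}-A_kx_k)$ is invertible on $\ell^2(\Z,X)$. With
$x_k=(\psi_k,\phi_k)$, this map is
\[
(\psi,\phi)\mapsto
\big(\psi_{k+1}+\phi_k+(H_k-z)\psi_k,\ \phi_{k+1}-\psi_k\big)_{k\in\Z}.
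\]
Eliminating $\phi$ shows that it is invertible exactly when $H-z$ is.
\end{proof}

\appendix
\section{Basic results on the gap function}\label{app}

We fix $k,n,t$ and write $T:=A(k,n)$, $A_-:=A_{k-1}$, $A_+:=A_{k+n}$ and
$g:=g(k,n,t)$. Let $L\geq\max(1,\|A_-\|,\|A_+\|)$. We recall the two usual
singular values of finite index,
\[
\sigma_d(T):=\sup_{\dim U=d}\ \inf_{u\in U,\ \|u\|=1}\|Tu\|,\qquad
\sigma'_d(T):=\inf_{\operatorname{codim}V=d-1}\|T|V\| ,
\]
where $V$ is closed. They satisfy $\sigma_d\leq\sigma'_d\leq K_d\,\sigma_d$, with
$K_d$ depending only on $d$ \cite[Appendix A.3]{QTZ}.

\begin{lemma}\label{lem:UV}
Let $0<\epsilon\leq1/(2L)$. Suppose that $X=A_-U+V$ for subspaces $U,V$ such that
\[
\|A_+TA_-u\|\geq\epsilon^{-1}t\|u\|\quad(u\in U),\qquad
\|Tv\|\leq\epsilon t\|v\|\quad(v\in V).
\]
Then $g\leq4\epsilon$. Such subspaces exist if $\sigma'_{d+1}(T)<\epsilon t$ and
$\sigma_d(A_+TA_-)>t/\epsilon$ for some $d$.
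\end{lemma}

\begin{proof}
Let $\|x\|\leq1$ and $\|A_+Tx\|\leq t$, and write $x=A_-u+v$. Then
$\|v\|\leq1+L\|u\|$, and
\[
\epsilon^{-1}\|u\|\leq t^{-1}\|A_+T(x-v)\|\leq1+\tfrac12(1+L\|u\|).
\]
Hence $\|u\|\leq2\epsilon$, $\|v\|\leq2$ and $\|u\|+t^{-1}\|Tv\|\leq4\epsilon$.

For the last assertion, choose $U$ of dimension $d$ and $V$ of codimension $d$
satisfying the two inequalities. If $u\in U$ and $A_-u\in V$, then
$\|u\|\leq L^2\epsilon^2\|u\|$, so $u=0$. Thus $X=A_-U\oplus V$.
\end{proof}

\begin{lemma}\label{lem:hilb}
Let $X$ be a Hilbert space, and suppose that $A_-$ and $A_+$ have inverses of
norm at most $L$. Then $L^{-2}\theta(T,t)\leq g\leq2L^2\theta(T,t)$.
\end{lemma}

\begin{proof}
Put $\theta:=\theta(T,t)$. Write $x=x'+x''$ along the spectral subspaces of $|T|$
for $(t,\infty)$ and $[0,t]$, and take $u=A_-^{-1}x'$. Then
\[
\|u\|\leq L\theta\,t^{-1}\|Tx\|\leq L^2\theta\,t^{-1}\|A_+Tx\|,\qquad
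t^{-1}\|Tx''\|\leq\theta\|x\| .
\]
This is the upper bound.

Let $s>0$ be in $\spec|T|$. Take a sequence of unit vectors $x$ with
$|T|x-sx\to0$, and put $y:=Tx/s$. Then $\|y\|\to1$, $\|T^*y\|\to s$ and
$\langle Tx,y\rangle\to s$. For every $u$,
\[
|\langle Tx,y\rangle|\leq\max\big(t\|y\|,\,L\|T^*y\|\big)
\big(\|u\|+t^{-1}\|T(x-A_-u)\|\big).
\]
In the limit $s\leq\max(t,Ls)\,g\,\max(1,Ls/t)$. Hence
$g\geq L^{-2}\min(s/t,t/s)$.
\end{proof}

\begin{lemma}\label{lem:dual}
The gap function $g^*$ of the sequence $(A^*_{-j-1})_{j\in\Z}$ on $X^*$ satisfies
$g^*(-k-n,n,1)\leq g(k,n,1)$.
\end{lemma}

\begin{proof}
In $g^*(-k-n,n,1)$ the roles of $A_-,T,A_+$ are played by $A_+^*,T^*,A_-^*$. Let
$\xi\in X^*$ with $\|\xi\|\leq1$ and $\|A_-^*T^*\xi\|\leq1$. For all $x$ and $u$ we
have $|\langle\xi,Tx\rangle|\leq\|u\|+\|T(x-A_-u)\|$. Therefore
\[
|\langle T^*\xi,x\rangle|\leq g(k,n,1)\max(\|x\|,\|A_+Tx\|).
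\]
Apply the Hahn--Banach theorem on the graph of $A_+T$, with the maximum norm on
$X\times X$. It gives $\zeta\in X^*$ such that
$\|\zeta\|+\|T^*(\xi-A_+^*\zeta)\|\leq g(k,n,1)$.
\end{proof}

\end{document}
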